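\documentclass{amsart}
\newcommand{\pa}{\partial}
\newcommand{\La}{\Lambda}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newtheorem{lem}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newtheorem{ex}{Example}
\numberwithin{equation}{section}

\title[Distortion and LSW coarsening rates]{A distortion estimate and coarsening rates for the Lifshitz-Slyozov-Wagner equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Conlon's point-wise in time upper and lower bounds on the coarsening rate of the Lifshitz-Slyozov-Wagner (LSW) system. The lower bound comes from two elementary differential inequalities along characteristics. A single argument covers all the cases in Conlon's theorem, as well as oscillating initial data for which he left the lower bound open.
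\end{abstract}

\maketitle

\section{Introduction.}

The Lifshitz-Slyozov-Wagner (LSW) system \cite{ls,w} is a mean field model in which large clusters grow at the expense of small ones. Its unknown is the density $c(x,t)\ge0$ of clusters with volume $x>0$, and it reads
\begin{gather}
\frac{\pa c}{\pa t}+\frac{\pa}{\pa x}[v\,c]=0,\qquad v(x,t)=\Big(\frac{x}{L(t)}\Big)^{1/3}-1, \label{A1}\\
\int_0^\infty x\,c(x,t)\,dx=1. \label{B1}
\end{gather}
Let $X_t$ be a random variable with density proportional to $c(\cdot,t)$, and let $\langle\cdot\rangle$ denote expectation. The constraint (\ref{B1}) forces
\be \label{C1}
L(t)=\langle X_t^{1/3}\rangle^3 .
\ee
Every integrable $c_0=c(\cdot,0)\ge0$ satisfying (\ref{B1}) gives rise to a unique global solution \cite{np2,np3}. Besides $L$, the usual measures of cluster volume are $\La$ and $E^{-3}$, where
\be \label{D1}
\La(t)=\langle X_t\rangle,\qquad E(t)=\int_0^\infty x^{2/3}c(x,t)\,dx=\frac{\langle X_t^{2/3}\rangle}{\La(t)} .
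\ee

Scaling suggests that these volumes grow linearly in time. Some hypothesis is needed for this, since a Dirac mass does not evolve at all. Dai and Pego \cite{dp} used the method of Kohn and Otto \cite{ko} to prove a time averaged upper bound. Niethammer and Vel\'azquez \cite{nv1,nv2} obtained linear growth for data near a self-similar profile. Point-wise bounds for a large class of data are due to Conlon \cite{c}. His hypotheses concern the \emph{beta function} $\beta_0$, defined by
\be \label{E1}
w_0(y)=\int_y^\infty c_0,\qquad h_0(y)=\int_y^\infty w_0,\qquad \beta_0(y)=\frac{c_0(y)h_0(y)}{w_0(y)^2},\quad 0\le y<y_\infty ,
\ee
where $y_\infty\le\infty$ is the end of the support of $w_0$. He proved that if $\beta_0\le B<\infty$ then
\be \label{F1}
\La(T)\le CT,\qquad E(T)^{-3}\le CT,\qquad T\ge1,
\ee
with $C$ depending only on $B$ when $L(0)=1$. He also proved the harder inequality
\be \label{G1}
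\La(T)\ge C'T,\qquad T\ge 1,
\ee
with $C'>0$ depending only on the initial data. For this he assumed
\be \label{H1}
\sup\beta_0<\infty,\qquad \liminf_{y\to y_\infty}\beta_0(y)>0,
\ee
together with one of three further conditions: $\sup\beta_0$ is small, or $\beta_0\le1$ near $y_\infty$, or $\beta_0$ has a limit at $y_\infty$ \cite[Propositions 4.3, 5.1, 5.2]{c}.

We prove (\ref{F1}) in $\S2$, and in $\S4$ we prove (\ref{G1}) under (\ref{H1}) alone. In particular (\ref{G1}) holds for the oscillating data of \cite[Example 1]{c}, a case left open there. Among data with bounded $\beta_0$ we also identify exactly those for which (\ref{G1}) is true.

The proof follows one number, the initial volume $a(t)$ of the clusters that vanish at time $t$. We have $\La(t)=1/w_0(a(t))$, so the coarsening rate is known once $a(\cdot)$ is. We show that
\be \label{I1}
\kappa\,h_0(a(t))\ \le\ \frac{da}{dt}\ \le\ h_0(a(t)),
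\ee
where $\kappa>0$ depends only on $B$. The right inequality is a consequence of the concavity of $v(\cdot,t)$. For the left one we must bound the distortion of the flow between two nearby characteristics, up to the time when the lower one reaches $0$. While a third characteristic survives below them, this follows from the convexity of $\pa v/\pa x$. After it has vanished, $\La$ can change only by a bounded factor, and an explicit function of the two cluster radii bounds the remaining distortion, however long the remaining time. These two estimates make up $\S3$.

The beta function, the convexity argument for the upper bound, and the use of a reverse Jensen inequality all come from \cite{c}, and $\S2$ is a condensed version of that part of the paper. The idea of following characteristics that start at dyadic levels of the tail also appears there, in Proposition 5.2. Conlon's general lower bounds rest on an evolution equation for the beta function, on monotonicity properties of its solutions, and on estimates linking an infinite sequence of intervals. None of these is needed here. Our Lemma 3.1 is a version for flows of the one-sided Koebe principle of interval dynamics \cite[Chapter IV]{ms}, and we prove it directly.

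Later work has concentrated on compactly supported data for which $\beta_0$ has a positive limit. Conlon and Niethammer \cite{cn} proved a weak form of asymptotic stability for such data. Their sign condition on the third derivative of the velocity is the convexity that we use in Lemma 3.1, although they exploit it through the beta function, as in \cite{c}. Conlon and Dabkowski \cite{cd} proved convergence to self-similarity when $\beta_0$ is continuous and the limit is less than $1$. Both papers quote (\ref{G1}) from \cite{c}. Our argument gives bounds only, and does not address convergence.

\section{Upper Bounds on the Rate of Coarsening}

A \emph{characteristic} is a solution of $dx/ds=v(x,s)$, followed until it reaches $0$. Since $v(0,s)=-1$ and $v(\cdot,s)$ is increasing, each point $(x,t)$ with $x\ge0$ lies on exactly one characteristic $x(s)$, $0\le s\le t$. It is positive for $s<t$, and distinct characteristics do not meet. We put $F(x,t)=x(0)$. As in \cite{c}, a solution of the LSW system is given by
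\be \label{A2}
w(x,t)=\int_x^\infty c(x',t)\,dx'=w_0(F(x,t)),\qquad \int_0^\infty w(x,t)\,dx=1,
\ee
together with (\ref{C1}), where $P(X_t>x)=w(x,t)/w(0,t)$. The only regularity we use is that $L$ is positive and measurable, with $1/L$ locally bounded. Equations for time derivatives, and hypotheses on $\beta_0$, are understood almost everywhere. Primes on $F$ and $v$ denote derivatives in $x$.

Differentiating the characteristic equation with respect to its terminal value gives
\be \label{B2}
F'(x,t)=\exp\Big[-\int_0^t v'(x(s),s)\,ds\Big],\qquad v'(x,s)=\frac1{3L(s)^{1/3}x^{2/3}} .
\ee
The integral converges even for $x=0$, because then $x(s)\sim t-s$ as $s\to t$. Since $v'$ decreases in $x$, the function $F'(\cdot,t)$ is continuous and increasing on $[0,\infty)$, with values in $(0,1]$.

Let $a(t)=F(0,t)$, so that $a(0)=0$. The characteristic that vanishes at time $t+\varepsilon$ is at time $t$ at a point $\xi\in(0,\varepsilon]$ with $\xi=\varepsilon+O(\varepsilon^{4/3})$, and $a(t+\varepsilon)=F(\xi,t)$. Hence $a$ is Lipschitz and strictly increasing. From this and (\ref{A2}) we have
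\be \label{C2}
\frac{da}{dt}=F'(0,t),\qquad \La(t)=\frac1{w_0(a(t))},\qquad
\frac{d\La}{dt}=\beta_0(a(t))\,\frac{F'(0,t)}{h_0(a(t))} .
\ee
Here $a(t)<y_\infty$ by the conservation law, and $\La$ is nondecreasing and locally absolutely continuous. The substitution $y=F(x',t)$ yields the identity
\be \label{D2}
\int_0^x w(x',t)F'(x',t)\,dx'=h_0(a(t))-h_0(F(x,t)),\qquad 0\le x\le\infty .
\ee

From now on we assume $\beta_0\le B<\infty$ and set $K=2^B$. The logarithmic derivative of $w_0/h_0^B$ is $(B-\beta_0)w_0/h_0\ge0$. Therefore
\be \label{E2}
y\le z<y_\infty\ \text{ and }\ h_0(z)\ge h_0(y)/2\quad\text{imply}\quad w_0(z)\ge w_0(y)/K .
\ee

\begin{lem}
For all $t\ge0$,
\be \label{F2}
\frac{\La(t)}{2K^3}\le L(t)\le\La(t),\qquad \La(t)\le E(t)^{-3}\le4K^3\La(t).
\ee
\end{lem}

\begin{proof}
Let $x=\La(t)/2$. The probability measure $w(x',t)\,dx'$ gives $[0,x]$ mass at most $x\,w(0,t)=1/2$. As $F'$ is increasing,
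\[
\int_0^x wF'\,dx'\ \le\ \tfrac12F'(x,t)\ \le\ \int_x^\infty wF'\,dx' .
\]
By (\ref{D2}) this says that $h_0(F(x,t))\ge h_0(a(t))/2$, so (\ref{E2}) gives $P(X_t>\La(t)/2)\ge1/K$. Combining this with Jensen's inequality, we get
\[
K^{-1}[\La(t)/2]^\alpha\ \le\ \langle X_t^\alpha\rangle\ \le\ \La(t)^\alpha,\qquad 0<\alpha<1 .
\]
Now take $\alpha=1/3$ in (\ref{C1}) and $\alpha=2/3$ in (\ref{D1}).
\end{proof}

\begin{proposition}
If $\beta_0\le B$, then for all $T\ge0$
\be \label{G2}
F'(0,T)\le h_0(a(T)),\qquad \La(T)\le\La(0)+BT .
\ee
Consequently (\ref{F1}) holds with $C=4K^3[2K^3L(0)+B]$.
\end{proposition}

\begin{proof}
Put $x=\infty$ in (\ref{D2}) and use $F'(x',t)\ge F'(0,t)$ to get the first inequality. Then $d\La/dt\le B$ by (\ref{C2}). The last statement follows from (\ref{F2}).
\end{proof}

\section{Distortion along Characteristics}

Given two characteristics $x_1(s)<x_2(s)$, let
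\[
D(s)=v'(x_1(s),s)-v'(x_2(s),s)\ \ge\ 0 .
\]
According to (\ref{B2}),
\be \label{A3}
\frac{F'(x_2(T),T)}{F'(x_1(T),T)}=\exp\Big[\int_0^TD(s)\,ds\Big].
\ee
Each of the next two lemmas bounds $D$ by a time derivative, so neither estimate depends on the length of the time interval.

\begin{lem}
If $x_0(s)<x_1(s)<x_2(s)$ are characteristics on $[0,S]$, then
\[
\int_0^SD(s)\,ds\ \le\ 2\log\frac{x_2(0)-x_0(0)}{x_1(0)-x_0(0)} .
\]
\end{lem}

\begin{proof}
For $0<\lambda<1$ and $i=1,2$, put $z_i=x_0+\lambda(x_i-x_0)$. Then $z_i\le x_i$ and $z_2-z_1=\lambda(x_2-x_1)$. Since $v'$ is convex in $x$, its chord over $[z_1,z_2]$ has slope no greater than its chord over $[x_1,x_2]$. This means that $v'(z_1,s)-v'(z_2,s)\ge\lambda D(s)$. Hence
\[
\frac d{ds}\log\frac{x_1-x_0}{x_2-x_0}=\int_0^1[v'(z_1,s)-v'(z_2,s)]\,d\lambda\ \ge\ \frac{D(s)}2 .
\]
Integrate over $[0,S]$, and note that the logarithm is negative at $s=S$.
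\end{proof}

\begin{lem}
Let $x_1(s)<x_2(s)$ be characteristics on $[S,T]$, where $x_1(T)=0$ is allowed. If $L(s)\ge\ell>0$ on $[S,T]$, then
\[
\int_S^TD(s)\,ds\ \le\ \Phi\big([x_2(T)/\ell]^{1/3}\big),\qquad\text{where }\ \Phi(r)=r+r^2/2 .
\]
\end{lem}

\begin{proof}
Put $r_i=(x_i/\ell)^{1/3}$ and $\gamma=(\ell/L)^{1/3}\le1$. For $s<T$ the characteristic equation becomes $3\ell r_i^2\,dr_i/ds=\gamma r_i-1$, so
\[
3\ell\,\frac d{ds}\Phi(r_i)=\frac{(1+r_i)(\gamma r_i-1)}{r_i^2}=\gamma-\frac{1-\gamma}{r_i}-\frac1{r_i^2} .
\]
On subtracting we find that
\[
3\ell\,\frac d{ds}[\Phi(r_2)-\Phi(r_1)]\ \ge\ \frac1{r_1^2}-\frac1{r_2^2}\ \ge\ \gamma\Big[\frac1{r_1^2}-\frac1{r_2^2}\Big]=3\ell D(s).
\]
The difference $\Phi(r_2)-\Phi(r_1)$ is positive at $s=S$ and is at most $\Phi(r_2(T))$ at $s=T$. Integration completes the proof.
\end{proof}

\section{Lower Bounds on the Rate of Coarsening}

We first establish the left inequality of (\ref{I1}).

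\begin{proposition}
If $\beta_0\le B$, there is a constant $\kappa>0$, depending only on $B$, such that $F'(0,T)\ge\kappa\,h_0(a(T))$ for all $T\ge0$.
\end{proposition}

\begin{proof}
Let $y_1=a(T)$ and $H=h_0(y_1)$. Since $h_0(0)=1$, we may define $y_0\le y_1<y_2$ by
\[
h_0(y_0)=\min(2H,1),\qquad h_0(y_2)=H/2 .
\]
Two applications of (\ref{E2}) give
\be \label{A4}
w_0(y_0)\le K^2w_0(y_2).
\ee
Let $x_i(\cdot)$ be the characteristic starting at $y_i$. Then $x_1$ vanishes at time $T$, and $x_0$ vanishes at the time $S\in[0,T]$ for which $a(S)=y_0$. We estimate the integral in (\ref{A3}) separately on $[0,S]$ and on $[S,T]$.

If $S>0$ then $y_0>0$, so $h_0(y_0)=2H$. As $w_0$ is decreasing,
\[
H=\int_{y_0}^{y_1}w_0\le(y_1-y_0)\,w_0(y_0),\qquad \frac H2=\int_{y_1}^{y_2}w_0\ge(y_2-y_1)\,w_0(y_2).
\]
Thus $y_2-y_1\le K^2(y_1-y_0)/2$ by (\ref{A4}), and Lemma 3.1 gives
\be \label{B4}
\int_0^SD(s)\,ds\le2\log(1+K^2/2).
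\ee
This inequality is trivial if $S=0$.

On $[S,T]$ we have $L(s)\ge\ell=\La(S)/(2K^3)$, by (\ref{F2}) and the monotonicity of $\La$. The conservation law gives $x_2(T)\,w_0(y_2)=x_2(T)\,w(x_2(T),T)\le1$. Hence by (\ref{A4}),
\[
x_2(T)\le K^2/w_0(y_0)=K^2\La(S)=2K^5\ell ,
\]
and Lemma 3.2 gives
\be \label{C4}
\int_S^TD(s)\,ds\le\Phi\big([2K^5]^{1/3}\big).
\ee

By (\ref{A3}), (\ref{B4}) and (\ref{C4}) we have $F'(x_2(T),T)\le M F'(0,T)$, where
\[
M=(1+K^2/2)^2\exp\Phi\big([2K^5]^{1/3}\big).
\]
Finally, (\ref{D2}), the monotonicity of $F'$ and the conservation law imply
\[
\frac H2=\int_0^{x_2(T)}w(x,T)F'(x,T)\,dx\ \le\ F'(x_2(T),T)\ \le\ MF'(0,T).
\]
So we can take $\kappa=1/(2M)$.
\end{proof}

Propositions 2.1 and 4.1 together prove (\ref{I1}). To integrate it, put
\[
\Theta(y)=\int_0^y\frac{dz}{h_0(z)},\qquad 0\le y<y_\infty .
\]
Then (\ref{I1}) and (\ref{C2}) give
\be \label{D4}
\kappa t\le\Theta(a(t))\le t,\qquad\quad \kappa\,\beta_0(a(t))\le\frac{d\La}{dt}\le\beta_0(a(t)).
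\ee

\begin{proposition}
If the initial data satisfies (\ref{H1}), then (\ref{G1}) holds with a constant $C'>0$ depending only on the initial data.
\end{proposition}

\begin{proof}
Choose $b>0$ and $y_*\in(0,y_\infty)$ with $\beta_0\ge b$ on $[y_*,y_\infty)$, and let $t_*=\Theta(y_*)/\kappa$. For $t\ge t_*$, (\ref{D4}) shows first that $a(t)\ge y_*$ and then that $d\La/dt\ge\kappa b$. Hence
\[
\La(T)\ge\La(0)+\kappa b\,\max(T-t_*,0),\qquad T\ge0,
\]
which implies (\ref{G1}) with $C'=\min[\kappa b,\La(0)/t_*]$.
\end{proof}

\begin{rem}
In \cite{c} the data is normalized by $L(0)=1$, and $C'$ is said to depend only on $\beta_0$. This is the same statement, because $\beta_0$ and $L(0)$ determine $c_0$. Indeed, $m=h_0/w_0$ satisfies $m(y)=\La(0)+\int_0^y(\beta_0-1)$, and $w_0(y)/w_0(0)=\exp[-\int_0^y\beta_0/m]$. So for fixed $\beta_0$ the number $L(0)$ is strictly increasing in $\La(0)=1/w_0(0)$.
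\end{rem}

The second condition in (\ref{H1}) can be replaced by one that is also necessary.

\begin{corollary}
Suppose $\sup\beta_0<\infty$. Then (\ref{G1}) holds for some $C'>0$ if and only if $w_0\Theta$ is bounded on $[0,y_\infty)$.
\end{corollary}

\begin{proof}
By (\ref{D4}), the function $a(\cdot)$ maps $[0,\infty)$ onto $[0,y_\infty)$. With $y=a(T)$, (\ref{C2}) and (\ref{D4}) give
\[
\kappa\,T/\La(T)\ \le\ w_0(y)\Theta(y)\ \le\ T/\La(T).
\]
Since $T/\La(T)\le1/\La(0)$ for $T\le1$, the result follows.
\end{proof}

\begin{ex}
Let $h_0(y)=e^{-y}(1+\varepsilon\cos y)/(1+\varepsilon)$, as in \cite[Example 1]{c}. Then
\[
\beta_0(y)=\frac{(1+\varepsilon\cos y)(1+2\varepsilon\sin y)}{(1+\varepsilon\cos y+\varepsilon\sin y)^2} .
\]
For $|\varepsilon|<1/2$ the condition (\ref{H1}) holds, so $\La(T)$ lies between two positive multiples of $T$ for $T\ge1$. For $|\varepsilon|=1/2$ the function $\beta_0$ is bounded but vanishes periodically. Since $w_0$ and $h_0$ are still comparable to $e^{-y}$, Corollary 4.1 shows that the same conclusion holds.
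\end{ex}

\end{document}
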